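\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\pp{\partial}
\def\na{\nabla}
\def\om{\omega}
\def\va{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The 2D Navier--Stokes equations with horizontal viscosity]{Sharp decay of large solutions to the 2D Navier--Stokes equations with horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the incompressible Navier--Stokes equations on the plane with viscosity in one direction only. We prove that the velocity decays uniformly at the optimal rate $t^{-1/2}$, with a constant that depends only on the $L^1$ norm of the initial vorticity, however large. It follows that Sobolev norms grow at most polynomially, and that every finite measure is the initial vorticity of a global solution. When the $L^1$ norm is small, the Sobolev norms are shown to stay bounded.
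\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the large-time behavior of the 2D Navier--Stokes equations with horizontal viscosity,
\begin{equation}\label{NS}
\begin{cases}
\pp_t\vec u+\vec u\cdot\na\vec u+\na P=\pp_{xx}\vec u,\quad (t,x,y)\in\R_+\times\R\times\R,\\
\na\cdot\vec u=0,\\
\vec u|_{t=0}=\vec u_0,
\end{cases}
\end{equation}
where $\vec u=(u,v)$ is the velocity and $P$ the pressure. In terms of the vorticity $\om=\pp_xv-\pp_yu$, the system reads
\begin{equation}\label{vor}
\pp_t\om+\vec u\cdot\na\om=\pp_{xx}\om,\qquad \vec u=(-\pp_y,\pp_x)\Delta^{-1}\om=\mathcal K*\om .
\end{equation}
One-directional viscosity is the limiting case of the anisotropic eddy viscosities used for geophysical flows (see \cite{Ped}). The equations are invariant under
\begin{equation}\label{scale}
\om(t,x,y)\mapsto\lambda^2\om(\lambda^2t,\lambda x,\lambda y),
\end{equation}
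and so is the $L^1$ norm of $\om$, which plays the role of a Reynolds number.

\vskip .1in
Regularity is not the difficulty. The $L^q$ norms of $\om$ do not increase, and the classical argument for the Euler equations \cite{MB} gives a unique global solution in the Schwartz class for each Schwartz $\om_0$. We call these the \emph{smooth solutions}. The difficulty is their behavior as $t\to\infty$. With the full Laplacian, every solution obeys
\begin{equation}\label{CL}
\|\vec u(t)\|_{L^\infty}\le C\|\om_0\|_{L^1}\,t^{-\frac12}
\end{equation}
(see \cite{CL}), and bounds of this kind underlie the theory of measure-valued initial vorticity \cite{GMO,GG}. They are derived from $\|\om(t)\|_{L^\infty}\le C\|\om_0\|_{L^1}t^{-1}$, which fails for \eqref{vor} already at the linear level, since nothing smooths in $y$. Without viscosity there is no decay, and $\na\om$ can grow double exponentially \cite{KS,CZ}. Which of the two regimes \eqref{NS} resembles is an open question, raised explicitly in \cite{WWZ}.

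\vskip .1in
Several cases have been treated. Liang, Zhang and Zhu \cite{LZZ} proved global well-posedness in an anisotropic Sobolev space. Dong, Wu, Xu and Zhu \cite{DWXZ} proved stability on $\mathbb T\times\R$, where a Poincar\'e inequality is available. On $\R^2$, Wang, Wu and Zhu \cite{WWZ} obtained stability and decay for small data when $-\pp_{xx}$ is replaced by $|\pp_x|^{2s}$ with $s<1$; see also \cite{SWZ}. The obstruction at $s=1$ is described in \cite{WYZZ}, where it is removed by coupling to a magnetic field. Very recently Paicu and Zhu \cite{PZ} obtained stability results on $\R^2$ for \eqref{NS}, written with vertical viscosity, and for the porous media equation. To our knowledge, the literature contains no analogue of \eqref{CL} for large data. The problem is critical: a velocity of size $t^{-1/2}$ on a horizontal length $t^{1/2}$ makes $u\pp_xu$ as large as $\pp_{xx}u$ for all time.

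\vskip .1in
We prove such an analogue, with no condition on size, symmetry or circulation. The first step has a parallel in the work of Wu, Wu and Xu \cite{WWX} on the damped MHD system. There an operator acting in $x$ alone produces decay in the plane through
$$
\|K(t,\pp_x)f\|_{L^\infty}\le C\|\widehat K(t)\|_{L^1_\xi}\|\pp_yf\|_{L^1}.
$$
The nonlinear terms are rearranged to carry $x$-derivatives, and the decay is fed into an energy estimate that may grow like a power of $t$. The inequality costs one $y$-derivative in $L^1$. For \eqref{NS} this cost is nearly paid in advance, because $\pp_yu=-\om+\pp_xv$ and $\|\om\|_{L^1}$ does not increase. We split $u$ into a vertical primitive of $-\om$ and a remainder. The primitive is bounded pointwise by $\frac12\int|\om|\,dy$. In the equation for the remainder, the one term without an $x$-derivative cancels. This reduces the problem to a one-dimensional one of Burgers type, in which large data can be handled.

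\vskip .1in
We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, and $A\lesssim B$ for $A\le CB$ with an absolute constant $C$. Our main result is the following.

\begin{thm}\label{th1}
For every $m>0$ there is a constant $C(m)$ such that every smooth solution with $\|\om_0\|_1\le m$ satisfies
\begin{equation}\label{main}
\|\vec u(t)\|_\infty+\sup_{x\in\R}\int_\R|\om(t,x,y)|\,dy\le C(m)\,t^{-\frac12}\qquad\text{for all }t>0.
\end{equation}
Moreover, there are $\beta=\beta(m)>0$ and, for each integer $k\ge1$, $\gamma=\gamma(m,k)$ such that $\|\om(t)\|_\infty=O(t^{-\beta})$ as $t\to\infty$ and
\begin{equation}\label{poly}
\|\om(t)\|_{\dot H^k}\le C_k\,(t/s)^{\gamma}\,\|\om(s)\|_{\dot H^k}\qquad\text{for all }t\ge s>0.
\end{equation}
If $\int\om_0\ne0$, then $\liminf_{t\to\infty}t^{1/2}\|\vec u(t)\|_\infty>0$.
\end{thm}

Since $C(m)$ involves no other norm of the data, we can start the flow from point vortices and from vortex sheets of either sign.

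\begin{thm}\label{th2}
Let $\om_0$ be a finite signed measure on $\R^2$ of total variation $m$. There are measures $\om(t)$ of total variation at most $m$, weak-$*$ continuous on $[0,\infty)$ with $\om(0)=\om_0$, such that $\vec u=\mathcal K*\om$ satisfies $\|\vec u(t)\|_\infty\le C(m)t^{-1/2}$ and solves \eqref{NS} weakly on $(0,\infty)\times\R^2$.
\end{thm}

At small Reynolds number the growth allowed by \eqref{poly} does not occur.

\begin{thm}\label{th3}
For each integer $k\ge1$ there is $\va_k>0$ with the following property. If $\om_0\in L^1\cap H^k$ and $\|\om_0\|_1\le\va_k$, then the solution constructed for Theorem \ref{th2} satisfies, for all $t>0$,
$$
\|\om(t)\|_{\dot H^k}\le C_k\|\om_0\|_{\dot H^k},\qquad
\|\om(t)\|_2\le C_k\big(\|\om_0\|_1+\|\om_0\|_{\dot H^k}\big)\,t^{-\frac k{4k+2}}.
$$
If also $\vec u_0=\mathcal K*\om_0\in L^2$, this is the unique $H^{k+1}$ solution of \eqref{NS}, and $\|\vec u(t)\|_{H^{k+1}}\le C_k\|\vec u_0\|_{H^{k+1}}$.
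\end{thm}

Theorem \ref{th3} needs no smallness in $H^k$ and loses no derivative, but it says nothing about data that are small only in a Sobolev norm. It may overlap with \cite{PZ}, and we claim no priority for small-data stability as such. We do not prove uniqueness in Theorem \ref{th2}, and our constant $C(m)$ is far from linear in $m$.

\vskip .1in
The proof of \eqref{main} rests on two lemmas. Given a smooth solution with $\om_0\ne0$, choose a Schwartz function $\theta_0\ge|\om_0|$ with
$$
\mu:=\int\theta_0\le2\|\om_0\|_1 .
$$
For instance, mollify $\sup_{|z'-z|\le\delta}|\om_0(z')|$ at a small scale $\delta$. Let $\theta$ solve $\pp_t\theta+\vec u\cdot\na\theta=\pp_{xx}\theta$ with this datum. Then $|\om|\le\theta$ and $\int\theta=\mu$. Set
\begin{gather*}
\rho(t,x)=\int_\R\theta(t,x,y)\,dy,\qquad R(t)=\sup_x\rho(t,x),\qquad V(t)=\|\vec u(t)\|_\infty,\\
\Lambda=R+V,\qquad D(t)=\|\pp_x\vec u(t)\|_2^2,\qquad M=\max\{1,2m\}\ge\mu .
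\end{gather*}
The first lemma bounds the dissipation on each dyadic time interval, although the energy may be infinite.

\begin{lemma}\label{diss}
For every $t>0$, $\int_{t/2}^tD(s)\,ds\lesssim M^3$.
\end{lemma}

The second says that a large value of $\Lambda$ costs a definite amount of dissipation, and cannot arise from a much smaller value.

\begin{lemma}\label{conc}
There are $T_*,\va_*>0$ and $c_*\in(0,1)$, depending only on $M$, with the following property. Let $A>0$ and $I=[t-T_*A^{-2},t]\subset[0,\infty)$. If $\Lambda\le2A$ on $I$ and $\Lambda(t)\ge A$, then
$$
\int_ID(s)\,ds\ge\va_*\qquad\text{and}\qquad\Lambda(t-T_*A^{-2})\ge c_*A .
$$
\end{lemma}

Thus a large value of $t^{1/2}\Lambda(t)$ forces many disjoint dissipative intervals in $[t/2,t]$, which Lemma \ref{diss} forbids. This way of counting is modeled on energy concentration arguments such as \cite{Str}, combined with the doubling device of \cite{PQS}.

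\vskip .1in
Six sections and an appendix follow. Section \ref{pre} collects kernel bounds and three tool lemmas. Sections \ref{s3} and \ref{s4} prove Lemmas \ref{diss} and \ref{conc}. Section \ref{s5} proves the assertions of Theorem \ref{th1} on $\|\vec u\|_\infty$ and $\|\om\|_\infty$, and Section \ref{s6} proves \eqref{poly}. Section \ref{s7} treats small data. The appendix contains two deferred proofs and the passage to nonsmooth data. Until then all solutions are smooth.

\section{Preliminary}\label{pre}

\subsection{Linear operators}
The Fourier variable is $\zeta=(\xi,\eta)$. For $f=f(x,y)$ we put $[f](x)=\int|f(x,y)|\,dy$. Let $G_t$ be the heat kernel on $\R$, and let $\ell_t(x)=(t+x^2)^{-1/2}$. Convolutions with these kernels are in $x$. Note that
\begin{equation}\label{ell}
G_t\lesssim t^{\frac12}\ell_t^2\le\ell_t\le t^{-\frac12},\qquad|G_t'|\lesssim\ell_t^2,\qquad\int_\R\ell_t^2\,dx=\pi t^{-\frac12}.
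\end{equation}

\begin{lemma}\label{ker}
For Schwartz $f$ and $j=0,1$,
$$
\big|e^{t\pp_{xx}}\pp_x^j\na\Delta^{-1}f(x,y)\big|\lesssim\big(\ell_t^{1+j}*[f]\big)(x).
$$
\end{lemma}
\begin{proof}
The kernel of $(\pp_x-i\pp_y)\Delta^{-1}$ is $1/(2\pi w)$ with $w=x+iy$. For $y>0$ we have $1/w=-i\int_0^\infty e^{i\xi w}d\xi$, so
$$
e^{t\pp_{xx}}\pp_x^j\frac1w=-i\int_0^\infty e^{i\xi w}(i\xi)^je^{-t\xi^2}\,d\xi .
$$
As $|e^{i\xi w}|\le1$, this is $O(t^{-(1+j)/2})$. Integrating by parts $1+j$ times shows that it is also $O(|w|^{-1-j})$. Hence it is $O(\ell_t(x)^{1+j})$ uniformly in $y>0$. The case $y<0$ follows by conjugation.
\end{proof}

For $\sigma>0$, let $Z_\sigma$ and $A_\sigma$ be the convolutions in $y$ with $\frac12\operatorname{sgn}(y)e^{-|y|/\sqrt\sigma}$ and $\frac1{2\sqrt\sigma}e^{-|y|/\sqrt\sigma}$. The symbol of $Z_\sigma$ is $-i\sigma\eta/(1+\sigma\eta^2)$, and
\begin{equation}\label{Z}
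Z_\sigma\pp_y=\mathrm{Id}-A_\sigma,\qquad|Z_\sigma f|\le\tfrac12[f],\qquad|A_\sigma f|\le\tfrac12\sigma^{-\frac12}[f].
\end{equation}

\subsection{Tool lemmas}
Integrating the equation of $\theta$ in $y$ gives
\begin{equation}\label{rho}
\pp_t\rho+\pp_xJ=\pp_{xx}\rho,\qquad J=\int_\R u\theta\,dy .
\end{equation}
For $f=f(t,x)$ we define
$$
\cL_{t_0}f(t)=\int_{t_0}^tV(s)\,\ell_{t-s}^2*f(s)\,ds .
$$

\begin{lemma}\label{duh}
Let $0<\sigma\le t$ and $t_0=t-\sigma$. Then, pointwise in $(x,y)$,
\begin{align}
\rho(t)&\le G_\sigma*\rho(t_0)+C\cL_{t_0}\rho(t),\label{d1}\\
|\vec u(t)|&\le\tfrac12\rho(t)+C\ell_\sigma*\rho(t_0)+C\cL_{t_0}\rho(t),\label{d2}\\
|u(t)|&\le\tfrac12\rho(t)+C\mu^{\frac12}\sigma^{-\frac14}D(t_0)^{\frac14}+C\cL_{t_0}\rho(t).\label{d3}
\end{align}
In addition, $\cL_{t_0}\rho(t)\le2\pi\sigma^{1/2}\sup_{[t_0,t]}VR$.
\end{lemma}
\begin{proof}
Duhamel's formula for \eqref{rho}, together with \eqref{ell}, gives \eqref{d1}. The last assertion also follows from \eqref{ell}.

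Write $\vec u\cdot\na\om=\pp_x(u\om)+\pp_y(v\om)$. By \eqref{vor} and \eqref{Z},
\begin{align*}
(\pp_t-\pp_{xx})u&=v\om+\pp_x\Delta^{-1}\big(\pp_y(u\om)-\pp_x(v\om)\big),\\
(\pp_t-\pp_{xx})Z_\sigma\om&=-v\om+A_\sigma(v\om)-\pp_xZ_\sigma(u\om),\\
(\pp_t-\pp_{xx})v&=-\pp_x\Delta^{-1}\na\cdot(\vec u\om).
\end{align*}
The term $v\om$ drops out of the equation for $\vec r=(u+Z_\sigma\om,\,v)$. We have $[\vec u\om]\le V\rho$, and $\sigma^{-1/2}G_\tau\lesssim\ell_\tau^2$ for $\tau\le\sigma$. Therefore Lemma \ref{ker}, \eqref{ell} and \eqref{Z} give
$$
\big|\vec r(t)-e^{\sigma\pp_{xx}}\vec r(t_0)\big|\lesssim\cL_{t_0}\rho(t).
$$
Also $|Z_\sigma\om|\le\frac12\rho$, so it remains to bound $e^{\sigma\pp_{xx}}\vec r(t_0)$. By Lemma \ref{ker} with $j=0$ and \eqref{ell}, it is $O(\ell_\sigma*\rho(t_0))$. This proves \eqref{d2}.

Since $\hat u=i\eta|\zeta|^{-2}\hat\om$, the first component of $\vec r$ has Fourier transform $\frac{1-\sigma\xi^2}{1+\sigma\eta^2}\hat u$. From $|\hat u|\le\mu/|\eta|$ we get $|\hat u|\le\mu^{1/2}|\xi\eta|^{-1/2}|\xi\hat u|^{1/2}$. By H\"older's inequality,
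\begin{align*}
\|e^{\sigma\pp_{xx}}(u+Z_\sigma\om)\|_\infty
&\lesssim\mu^{\frac12}\Big\|\frac{(1+\sigma\xi^2)e^{-\sigma\xi^2}}{(1+\sigma\eta^2)|\xi\eta|^{1/2}}\Big\|_{4/3}\|\pp_xu\|_2^{\frac12}\\
&\lesssim\mu^{\frac12}\sigma^{-\frac14}D^{\frac14}.
\end{align*}
This proves \eqref{d3}.
\end{proof}

The next lemma needs no smallness. Its proof, in Appendix \ref{a1}, combines the two-point method of Kruzhkov \cite{Kr} with the Cole--Hopf transformation.

\begin{lemma}\label{two}
If $|u(t,x,y)|\le\frac12\rho(t,x)+T^{-1/2}$ on $[t_1,t_1+T]\times\R^2$, then
$$
R(t_1+T)\le4e^{M/2}\,T^{-\frac12}.
$$
\end{lemma}

The last tool is the symmetrization of Delort \cite{De} and Schochet \cite{Sch}.

\begin{lemma}\label{sym}
For a bounded Lipschitz vector field $\vec F$,
$$
\Big|\int\om\,\vec u\cdot\vec F\Big|\lesssim\|\om\|_1^2\,\|\na\vec F\|_\infty .
$$
\end{lemma}
\begin{proof}
The kernel $\mathcal K$ is odd and $|\mathcal K(z)|=1/(2\pi|z|)$. The integral equals $\frac12\iint\mathcal K(z-z')\cdot(\vec F(z)-\vec F(z'))\,\om(z)\om(z')\,dz\,dz'$.
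\end{proof}

\section{Proof of Lemma \ref{diss}}\label{s3}

The scaling \eqref{scale} preserves $\mu$ and $\int D\,dt$, so we may take $t=1$. Let $\Gamma$ be the multiplier with symbol $(1-e^{-|\zeta|^2})/|\zeta|^2$, and set
$$
E=\int\om\,\Gamma\om,\qquad D_1=\int\pp_x\om\,\Gamma\pp_x\om .
$$
Thus $E$ is the kinetic energy with the low frequencies removed. Since $|\hat\om|\le M$, we have $D\le D_1+CM^2$. By \eqref{vor},
$$
\tfrac12E'+D_1=\int\om\,\vec u\cdot\na\Gamma\om .
$$
Here $\na\Gamma\om=-\na\Delta^{-1}\om+\vec F$ with $\vec F=\na\Delta^{-1}e^\Delta\om$. The first term is pointwise orthogonal to $\vec u$, and $\|\na\vec F\|_\infty\lesssim M$. Lemma \ref{sym} gives
\begin{equation}\label{E1}
\tfrac12E'+D_1\lesssim M^3 .
\end{equation}
The symbol of $\Gamma$ is at most $\min\{1,\eta^{-2}\}$, which is integrable in $\eta$. Splitting at $|\xi|=\lambda$, we find
$$
E\le CM^2\lambda+\lambda^{-2}D_1\qquad\text{for all }\lambda>0 .
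$$
The choice $\lambda=E/(2CM^2)$ yields $E^3\lesssim M^4D_1$. Hence
$$
E'\le CM^3-cM^{-4}E^3 .
$$
Whatever the value of $E(0)$, this implies $E(s)\lesssim M^{7/3}+M^2s^{-1/2}$. In particular $E(\frac12)\lesssim M^3$. Integrating \eqref{E1} over $[\frac12,1]$ finishes the proof. \qed

\section{Proof of Lemma \ref{conc}}\label{s4}

Under \eqref{scale} both $R$ and $V$ are multiplied by $\lambda$, so we may take $A=1$. By \eqref{d2}, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{V}
V(t)\le\tfrac12R(t)+C_0M\sigma^{-\frac12}+C_0\sigma^{\frac12}\sup_{[t-\sigma,t]}VR\qquad(0<\sigma\le t).
\end{equation}
Define
\begin{gather*}
\sigma_1=(4C_0M)^2,\qquad\delta=(20C_0^2M)^{-1},\\
T=(8e^{M/2}/\delta)^2,\qquad T_*=\sigma_1+T+1 .
\end{gather*}
By hypothesis $V,R\le2$ on $I=[t-T_*,t]$. Taking $\sigma=\sigma_1$ in \eqref{V}, we obtain
$$
1\le\Lambda(t)\le\tfrac14+10C_0^2M\sup_{[t-\sigma_1,t]}R .
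$$
Therefore
\begin{equation}\label{tp}
R(t')\ge\delta\qquad\text{for some }t'\in[t-\sigma_1,t].
\end{equation}

Suppose that $\int_ID<\va_*$, and let $\sigma_0\le\frac12$. For each $s\in[t'-T,t']$ the interval $[s-2\sigma_0,s]$ lies in $I$. So we can choose $\sigma\in[\sigma_0,2\sigma_0]$ with $D(s-\sigma)\le\va_*/\sigma_0$. With this $\sigma$, \eqref{d3} gives
$$
|u(s)|\le\tfrac12\rho(s)+CM^{\frac12}\va_*^{\frac14}\sigma_0^{-\frac12}+C\sigma_0^{\frac12}.
$$
Fix first $\sigma_0$ and then $\va_*$, depending only on $M$, so that the last two terms add up to at most $T^{-1/2}$. Lemma \ref{two} then gives $R(t')\le4e^{M/2}T^{-1/2}=\delta/2$, contrary to \eqref{tp}. This proves the first assertion.

For the second, \eqref{d1} and $V\le2$ give
$$
R(s)\le R(t-T_*)+C\int_{t-T_*}^s(s-\tau)^{-\frac12}R(\tau)\,d\tau\qquad(s\in I).
$$
By Gronwall's inequality for this integrable kernel, $R(t')\le C(T_*)R(t-T_*)$. Now \eqref{tp} gives $\Lambda(t-T_*)\ge c_*$. \qed

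\section{Estimates on $\|\vec u\|_\infty$ and $\|\om\|_\infty$}\label{s5}

\subsection{Proof of \eqref{main}}
We begin with the following claim. \emph{If $\Lambda(s)\ge a>0$ and $s\ge2T_*a^{-2}$, then $[s-2T_*a^{-2},s]$ contains an interval $I$ such that $\int_ID\ge\va_*$, and such that $\Lambda\ge c_*a$ at the left endpoint of $I$.}

To see this, set $s_0=s$. Given $s_j$, put $A_j=\Lambda(s_j)$ and $I_j=[s_j-T_*A_j^{-2},s_j]$. If $\Lambda>2A_j$ at some point of $I_j$, call that point $s_{j+1}$. Since $A_j\ge2^ja$, all the $I_j$ lie in $[s-\frac43T_*a^{-2},s]$. The process stops because $\Lambda$ is bounded on $[0,s]$. Lemma \ref{conc} applies to the last interval, and the claim follows.

By Lemma \ref{diss} there is an integer $n=n(M)$ with $n\va_*>\int_{t/2}^tD$ for all $t$. Let $a=\Lambda(t)>0$, and suppose that
\begin{equation}\label{big}
2nT_*(c_*^na)^{-2}\le t/2 .
\end{equation}
Apply the claim $n$ times, at the levels $a,c_*a,\dots,c_*^{n-1}a$. Start at $t$, and restart each time from the left endpoint of the interval just found. By \eqref{big} we obtain $n$ intervals in $[t/2,t]$ with disjoint interiors, each carrying dissipation at least $\va_*$. This contradicts the choice of $n$. So \eqref{big} fails, which means that
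\begin{equation}\label{Lam}
\Lambda(t)\le C(m)\,t^{-\frac12},\qquad C(m)=2(nT_*)^{\frac12}c_*^{-n}.
\end{equation}
As $[\om]\le\rho$, this proves \eqref{main}.

\subsection{Estimate on $\|\om\|_\infty$}
Let $A=C(m)$. The solution of $q'+(\frac X2-A)q=1$, $q(0)=0$, is
$$
q(X)=\int_0^Xe^{-(X^2-Y^2)/4+A(X-Y)}\,dY ,
$$
and $0\le q(X)\le C_A/(1+X)$ for $X\ge0$. Put
$$
\beta=(2C_A)^{-2},\qquad F(X)=\exp\Big(-2\beta\int_0^{|X|}q\Big),\qquad\bar\om=t^{-\beta}F(x/\sqrt t).
$$
Then $F\in C^2(\R)$. Since $|u|\le At^{-1/2}$ and $\pp_y\bar\om=0$,
$$
(\pp_t+\vec u\cdot\na-\pp_{xx})\bar\om\ge t^{-1}\bar\om\,\big(\beta-4\beta^2q^2\big)\ge0,
$$
where $q$ is evaluated at $|x|/\sqrt t$. The function $F$ decays at most polynomially, so $|\om(1)|\le B\bar\om(1)$ for some $B$. The maximum principle gives $|\om(t)|\le Bt^{-\beta}$ for $t\ge1$.

\subsection{Optimality of the rate}
By \eqref{vor} and Lemma \ref{sym},
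\begin{equation}\label{equi}
\Big|\frac d{dt}\int\om\varphi\Big|\lesssim(m+m^2)\|\na^2\varphi\|_\infty\qquad\text{for }\varphi\in C_c^\infty(\R^2).
\end{equation}
Let $\alpha=\int\om_0\ne0$. Fix $\varphi$ equal to $1$ near the origin, and put $\varphi_r=\varphi(\cdot/r)$ with $r=B\sqrt t$. If $B=B(m,\alpha)$ is large, \eqref{equi} gives $|\int\om(t)\varphi_r|\ge|\alpha|/2$ for all large $t$. On the other hand,
$$
\Big|\int\om(t)\varphi_r\Big|\le V(t)\|\na\varphi_r\|_1\lesssim BV(t)\sqrt t .
$$
Hence $\liminf_{t\to\infty}\sqrt t\,V(t)>0$.

\section{Energy estimates}\label{s6}

This section proves \eqref{poly}. That horizontal dissipation lets one control derivatives by the $L^2_tL^\infty$ norm of the velocity is familiar from \cite{CRW}. We need a version at all orders that is also localized in $x$.

Let $P_N$ and $P_{\le N}$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections \emph{in $y$ only}. Their symbols are supported in $N/2\le|\eta|\le2N$ and in $|\eta|\le2N$. Write $\om_N=P_N\om$, and let $\|\cdot\|$ be the norm of $L^2_y$. Define the following functions of $(t,x)$:
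\begin{align*}
g^2&=\sum_NN^{2k}\|\om_N\|^2,&\tilde g^2&=\sum_NN^{2k+2}\|P_Nu\|^2,\\
d^2&=\sum_NN^{2k}\|\pp_x\om_N\|^2,&\tilde d^2&=\sum_NN^{2k+2}\|\pp_xP_Nu\|^2,
\end{align*}
and $W=\rho+\sup_y|\vec u|$. Then $\int g^2dx$ is comparable to $\|\pp_y^k\om\|_2^2$. Since $|\eta\hat u|\le|\hat\om|$,
\begin{equation}\label{til}
\int\tilde g^2dx\lesssim\int g^2dx,\qquad\int\tilde d^2dx\lesssim\int d^2dx .
\end{equation}
For a smooth weight $w(t,x)\in[0,1]$ with bounded derivatives, \eqref{vor} gives
\begin{equation}\label{en}
\frac12\frac d{dt}\int wg^2dx+\int wd^2dx\le\frac12\int\pp_tw\,g^2dx+\int|\pp_xw|\,gd\,dx+|\mathcal T|,
\end{equation}
where $\mathcal T=\sum_NN^{2k}\iint w\,\om_NP_N(\vec u\cdot\na\om)\,dx\,dy$.

\begin{lemma}\label{tri}
$\displaystyle|\mathcal T|\le C_k\int W\,(g+\tilde g)\,\big(d+\tilde d+|\pp_xw|g\big)\,dx$.
\end{lemma}

The proof is in Appendix \ref{a2}. Taking $w=1$, and using \eqref{til} and $W\le\Lambda$, we get
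\begin{equation}\label{ey}
\frac d{dt}\int g^2dx\le C_k\Lambda^2\int g^2dx .
\end{equation}

For the remaining derivatives, let $Q$ be the Fourier projection onto $\{|\eta|\le|\xi|\}$. The quantity
\begin{equation}\label{split}
\int g^2dx+\|Q\om\|_{\dot H^k}^2
\end{equation}
is comparable to $\|\om\|_{\dot H^k}^2$, with constants depending on $k$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{mos}
\|\vec u\om\|_{\dot H^k}\le C_k\|\vec u\|_\infty\|\vec u\|_{\dot H^{k+1}}\le C_kV\|\om\|_{\dot H^k}.
\end{equation}
On the range of $Q$ we have $\xi^2\ge|\zeta|^2/2$, so
$$
\frac d{dt}\|Q\om\|_{\dot H^k}^2+\|Q\om\|_{\dot H^{k+1}}^2\le2\|\vec u\om\|_{\dot H^k}\|Q\om\|_{\dot H^{k+1}} .
$$
Together with \eqref{ey} and \eqref{mos}, this shows that the logarithmic derivative of \eqref{split} is at most $C_k\Lambda^2$. By \eqref{Lam}, $\Lambda^2\le C(m)^2/t$. Integration from $s$ to $t$ gives \eqref{poly} and completes the proof of Theorem \ref{th1}. \qed

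\section{Estimates on $\|\om\|_{\dot H^k}$ for small data}\label{s7}

We now prove the two bounds on $\om$ in Theorem \ref{th3} for smooth solutions. Throughout, $\mu\le2\va_k$ is small. The factor $1/t$ in \eqref{ey} is not integrable, and we overcome this by using that $W$ is localized in $x$.

\subsection{Estimate on $W$}
Let $S(t)=\sup_{0<s\le t}s^{1/2}\Lambda(s)$. Use $\ell^2_{t-s}*\rho\le\mu/(t-s)$ for $s<t/2$, and $\ell^2_{t-s}*\rho\le\pi(t-s)^{-1/2}R$ for $s>t/2$. This gives $\cL_0\rho(t)\lesssim(\mu S+S^2)t^{-1/2}$. So \eqref{d1} and \eqref{d2} with $\sigma=t$ yield
$$
S\lesssim\mu+\mu S+S^2 .
$$
Since $S$ is continuous and $S(0+)=0$, we conclude that $\Lambda(t)\lesssim\mu t^{-1/2}$.

Let $p_t=\pi^{-1}t^{1/2}\ell_t^2$, the Poisson kernel of width $\sqrt t$, and put $\Pi(t)=p_t*\rho(0)$. The kernel $p_{t-s}*p_s$ is the Poisson kernel of width $\sqrt{t-s}+\sqrt s\in[\sqrt t,\sqrt{2t}]$, so it is at most $\sqrt2\,p_t$. As $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, we get
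$$
\cL_0\Pi\lesssim\mu\Pi,\qquad\cL_01\lesssim\mu .
$$
By \eqref{d1}, $\rho\le C\Pi+C\cL_0\rho$. We iterate this inequality. The remainder $(C\cL_0)^n\rho$ tends to zero because $\rho$ is bounded on bounded time intervals. Hence $\rho\lesssim\Pi$, and then \eqref{d2} gives $W\lesssim\ell_t*\rho(0)$. Set
$$
h_0(X)=(1+X^2)^{-\frac14},\qquad h(t,x)=\frac1\mu\int h_0\Big(\frac{x-x'}{\sqrt t}\Big)\rho(0,x')\,dx' .
$$
Then $0<h\le1$ and $|\pp_xh|\le t^{-1/2}h$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Wh}
W^2\lesssim\mu\,\ell_t^2*\rho(0)\le\mu^2\,t^{-1}h .
\end{equation}

\subsection{Estimate on $\|\pp_y^k\om\|_2$}
We use $h$ to build a weight, in the spirit of Alinhac's ghost weight \cite{Al}. Put
$$
\mathcal I=t^{-1}\int hg^2dx,\qquad\mathcal D=\int d^2dx .
$$
Two inequalities are needed.

First, $-Xh_0'\ge0$ on $\R$, and $-Xh_0'\ge h_0/4$ for $|X|\ge1$. Also $\int_{-1}^1f^2\lesssim\int_1^2f^2+\int_\R f'^2$. Hence
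$$
\int h_0f^2\lesssim\int(-Xh_0')f^2+\int f'^2\qquad\text{for }f\in H^1(\R).
$$
Apply this to $\om_N(t,\cdot,y)$ in the variable $X=(x-x')/\sqrt t$. Then integrate in $y$ and against $\rho(0,x')\,dx'/\mu$, and sum in $N$. Since $\pp_t[h_0(X)]=-Xh_0'(X)/(2t)$, we obtain $\pp_th\ge0$ and, with an absolute constant $C_1\ge1$,
\begin{equation}\label{har}
\mathcal I\le C_1\Big(\int\pp_th\,g^2dx+\mathcal D\Big).
\end{equation}

Second, let $\mathcal F$ be the Fourier transform in $y$, and let $e_\eta(x)=\frac12|\eta|e^{-|\eta||x|}$. The Biot--Savart law gives $|\eta\,\mathcal Fu|=|\eta^2(\eta^2-\pp_{xx})^{-1}\mathcal F\om|\le e_\eta*|\mathcal F\om|$. The kernel $e_\eta$ is an even probability density, decreasing in $|x|$. The Hardy--Littlewood maximal function of $h_0\sim\min\{1,|X|^{-1/2}\}$ is $O(h_0)$. Hence $e_\eta*h\lesssim h$ uniformly in $\eta$ and $t$. By Jensen's inequality and Plancherel's theorem in $y$,
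\begin{equation}\label{wt}
t^{-1}\int h\tilde g^2dx\lesssim\mathcal I .
\end{equation}

Now take $w=1-\delta h$ in \eqref{en}, with $\delta=1/(8C_1)$. By \eqref{har},
$$
\int wd^2dx-\frac12\int\pp_tw\,g^2dx\ge\frac14\mathcal D+\frac\delta{2C_1}\mathcal I .
$$
Next,
$$
\int|\pp_xw|\,gd\,dx\le\delta(\mathcal I\mathcal D)^{\frac12}\le\frac18\mathcal D+\frac\delta{4C_1}\mathcal I .
$$
Lemma \ref{tri}, \eqref{til}, \eqref{Wh} and \eqref{wt} give $|\mathcal T|\le C_k\mu(\mathcal I+\mathcal D)$. If $\va_k$ is small, it follows that $\int wg^2dx$ does not increase on $(0,\infty)$. Since $\frac12\le w\le1$,
\begin{equation}\label{yb}
\|\pp_y^k\om(t)\|_2\le C_k\|\pp_y^k\om_0\|_2 .
\end{equation}

\subsection{Estimates on $\|\om\|_{\dot H^k}$ and $\|\om\|_2$}
On the range of $Q$ we have $|\zeta|e^{-\tau\xi^2}\lesssim\tau^{-1/2}$. Duhamel's formula and \eqref{mos} give
$$
\|Q\om(t)\|_{\dot H^k}\le\|\om_0\|_{\dot H^k}+C_k\mu\int_0^t(t-s)^{-\frac12}s^{-\frac12}\|\om(s)\|_{\dot H^k}\,ds .
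$$
Add \eqref{yb}, take the supremum in time, and absorb the last term by decreasing $\va_k$. This proves $\|\om(t)\|_{\dot H^k}\le B:=C_k\|\om_0\|_{\dot H^k}$.

The decay follows by Nash's argument \cite{Na}. Let $Y=\|\om\|_2^2$, so that $Y'=-2\|\pp_x\om\|_2^2$. Splitting at $|\xi|=\lambda_1$ and $|\eta|=\lambda_2$ gives
$$
Y\le C\mu^2\lambda_1\lambda_2+\lambda_1^{-2}\|\pp_x\om\|_2^2+\lambda_2^{-2k}B^2 .
$$
Choose $\lambda_2$ and then $\lambda_1$ so that the last and the first term each equal $Y/4$. We find $Y'\le-c_k\mu^{-4}B^{-2/k}Y^{3+1/k}$, and therefore
$$
\|\om(t)\|_2\le C_k\,\mu^{\frac{2k}{2k+1}}B^{\frac1{2k+1}}\,t^{-\frac k{4k+2}} .
$$
This gives the second bound in Theorem \ref{th3}.

\appendix
\section{}

This appendix proves Lemmas \ref{two} and \ref{tri}, and then passes to nonsmooth data.

\subsection{Proof of Lemma \ref{two}}\label{a1}
Shift time so that $t_1=0$. On the half-plane $x_1\ge x_2$, define
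$$
\Psi(t,x_1,x_2)=\int_{x_2}^{x_1}\rho(t,x)\,dx\in[0,M].
$$
Then $\pp_1\Psi=\rho(x_1)$ and $\pp_2\Psi=-\rho(x_2)$. The hypothesis gives $|J|\le\frac12\rho^2+T^{-1/2}\rho$ in \eqref{rho}. With $\Delta$ and $\na$ acting in $(x_1,x_2)$, we get
$$
\pp_t\Psi-\Delta\Psi=J(x_2)-J(x_1)\le\tfrac12|\na\Psi|^2+T^{-\frac12}(\pp_1-\pp_2)\Psi .
$$
So $\Phi=e^{\Psi/2}-1$ vanishes on the diagonal and satisfies the linear inequality
$$
\pp_t\Phi-\Delta\Phi-T^{-\frac12}(\pp_1-\pp_2)\Phi\le0 .
$$

Let $f(X)=c\int_0^Xe^{-Y^2/8-Y}dY$, with $c$ chosen so that $f(\infty)=1$. Then $c\le2$ and $2f''+(\frac X2+2)f'=0$. The function $\bar\Phi=e^{M/2}f((x_1-x_2)/\sqrt t)$ vanishes on the diagonal, and for $0<t\le T$,
$$
\pp_t\bar\Phi-\Delta\bar\Phi=t^{-\frac12}(\pp_1-\pp_2)\bar\Phi\ge T^{-\frac12}(\pp_1-\pp_2)\bar\Phi .
$$
We have $\Phi\le e^{M/2}-1$, and $\Phi=O(x_1-x_2)$ uniformly on $[0,T]$. Hence $(\Phi-\bar\Phi)_+\to0$ uniformly as $t\to0$. Both functions are bounded, so the maximum principle gives $\Phi\le\bar\Phi$ for $0<t\le T$. Differentiating in $x_1$ on the diagonal at $t=T$, we obtain $\frac12\rho(T,x)\le2e^{M/2}T^{-1/2}$. \qed

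\subsection{Proof of Lemma \ref{tri}}\label{a2}
At each fixed $x$,
\begin{equation}\label{ber}
\|P_{\le N}\vec u\|_{L^\infty_y}\lesssim W,\qquad\|P_{\le N}\om\|_{L^\infty_y}\lesssim N[\om]\le NW .
\end{equation}
We treat the two parts of $\vec u\cdot\na\om=\pp_x(u\om)+\pp_y(v\om)$ in turn.

\emph{The term $\pp_x(u\om)$.} After an integration by parts in $x$, its contribution is at most
$$
\int\big(d+|\pp_xw|g\big)\Big(\sum_NN^{2k}\|P_N(u\om)\|^2\Big)^{\frac12}dx .
$$
Write $u\om=\sum_L(P_{\le L}u\,\om_L+P_Lu\,P_{\le L/2}\om)$. The $L$-th summand has frequencies $|\eta|\le4L$. So \eqref{ber} gives
$$
\|P_N(u\om)\|\lesssim W\sum_{L\ge N/8}\big(\|\om_L\|+L\|P_Lu\|\big).
$$
By Young's inequality for sequences, the square root above is at most $C_kW(g+\tilde g)$.

\emph{The term $\pp_y(v\om)$.} Up to sign, its contribution is
$$
\sum_NN^{2k}\iint w\,\pp_y\om_N\,P_N(v\om)\,dx\,dy .
$$
For each $N$ write $v=a+\sum_{L\ge N/8}P_Lv$ with $a=P_{\le N/16}v$. For $L\ge N/8$ we have $P_N(P_Lv\,\om)=P_N(P_Lv\,P_{\le32L}\om)$. By \eqref{ber} and $\pp_yv=-\pp_xu$, the norm of this function is
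$$
\lesssim WL\|P_Lv\|\lesssim W\|\pp_xP_Lu\| .
$$
These terms therefore contribute at most $C_k\int Wg\tilde d\,dx$.

For the part with $a$, let $\om_N^*=\sum_{N/4\le L\le4N}\om_L$, and let $\chi_N$ be the kernel of $P_N$. Then
$$
P_N(a\om)(y)=a\om_N(y)+\int\chi_N(y')\big(a(y-y')-a(y)\big)\om_N^*(y-y')\,dy' .
$$
Put $b=P_{\le N/16}u$, so that $\pp_ya=-\pp_xb$ and $|b|\lesssim W$. For the first term,
$$
\iint w\,\pp_y\om_N\,a\om_N=\frac12\iint w\,\pp_xb\,\om_N^2=-\frac12\iint b\,\pp_x(w\om_N^2).
$$
For the second,
$$
a(y-y')-a(y)=\pp_x\int_{y-y'}^yb\,dy'',\qquad\Big|\int_{y-y'}^yb\,dy''\Big|\lesssim|y'|W ,
$$
and we again integrate by parts in $x$. Since $\int|y'\chi_N|\,dy'\lesssim N^{-1}$, the factor $N$ from $\pp_y\om_N$ is absorbed. The two terms together are bounded by a constant times
$$
\int W\Big(\big(\|\pp_x\om_N\|+|\pp_xw|\,\|\om_N\|\big)\|\om_N^*\|+\|\om_N\|\,\|\pp_x\om_N^*\|\Big)dx .
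$$
Multiplying by $N^{2k}$ and summing gives at most $C_k\int Wg(d+|\pp_xw|g)\,dx$. \qed

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}
Mollify and truncate $\om_0$ to obtain $\om_0^n\in C_c^\infty$ with $\|\om_0^n\|_1\le m$ and $\om_0^n\rightharpoonup\om_0$. If $\om_0\in L^1\cap H^k$, the convergence holds in that space. Let $\om^n$ be the corresponding smooth solutions.

By \eqref{equi} and the Arzel\`a--Ascoli theorem, a subsequence satisfies $\om^n(t)\rightharpoonup\om(t)$ weak-$*$ for every $t\ge0$. The limit is weak-$*$ continuous, has total variation at most $m$, and equals $\om_0$ at $t=0$. The kernel $\mathcal K$ is the sum of a function with arbitrarily small $L^1$ norm and a continuous function vanishing at infinity. Hence $\vec u^n(t)\to\vec u(t)=\mathcal K*\om(t)$ in $L^1_{loc}$ for every $t$. By \eqref{main}, $\|\vec u(t)\|_\infty\le C(m)t^{-1/2}$, and $\vec u^n\to\vec u$ in $L^2_{loc}((0,\infty)\times\R^2)$. We can thus pass to the limit in
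$$
\iint\big(\vec u^n\cdot(\pp_t+\pp_{xx})\vec\varphi+\vec u^n\otimes\vec u^n:\na\vec\varphi\big)=0
$$
for every divergence-free $\vec\varphi\in C_c^\infty((0,\infty)\times\R^2)$. This proves Theorem \ref{th2}.

Under the hypotheses of Theorem \ref{th3}, the bounds of Section \ref{s7} pass to the limit by lower semicontinuity, as does $\|\om(t)\|_2\le\|\om_0\|_2$. Suppose also that $\vec u_0\in L^2$. We have $\|\vec u^n\cdot\na\vec u^n\|_2\lesssim t^{-1/2}\|\om_0^n\|_2$, so Duhamel's formula gives, in the limit,
$$
\|\vec u(t)-e^{t\pp_{xx}}\vec u_0\|_2\lesssim t^{\frac12}\|\om_0\|_2 .
$$
Thus $\vec u\in L^\infty_{loc}([0,\infty);H^{k+1})$, and $\vec u$ attains its initial value in $L^2$. Solutions in $L^\infty_{loc}H^2$ satisfy the energy identity and are unique (see \cite{LZZ}). Indeed, the difference $\vec e$ of two of them obeys
$$
\frac12\frac d{dt}\|\vec e\|_2^2+\|\pp_x\vec e\|_2^2\le\int|\na\vec u||\vec e|^2\lesssim\|\vec u\|_{H^2}\|\vec e\|_2^{\frac32}\|\pp_x\vec e\|_2^{\frac12},
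$$
and Gronwall's inequality applies. The bound $\|\vec u(t)\|_2\le\|\vec u_0\|_2$, combined with the bound on $\|\om\|_{\dot H^k}$, completes the proof of Theorem \ref{th3}. \qed

\end{document}
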